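\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}

\title[A negative top Chern form in rank five]
{The top Chern form of a Griffiths-positive bundle can be negative in rank five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
We show that, for each $r\geq5$, the bundle $\mathcal O_{\PP^r}(1)^{\oplus r}$
carries a Griffiths-positive metric whose top Chern form is negative on a
nonempty open set. Such metrics were known to exist for $r\geq9$ and not to
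exist for $r\leq3$, so only rank four remains undecided. We also prove that
Griffiths' conjecture on the Hermitian positivity of Schur forms holds in
rank $r$ and dimension $n$ exactly when $r=1$ or $n\leq3$, and that its weak
version holds in rank two in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Positivity of Chern forms and the main theorem}

Consider a holomorphic vector bundle $E$ of rank $r$ over an
$n$-dimensional complex manifold. A Hermitian metric $h$ on $E$, with Chern
curvature $R^h$, is called Griffiths positive when
\[
 \langle R^h(u,\bar u)v,v\rangle_h>0
\]
for all nonzero tangent vectors $u$ and fiber vectors $v$ at the same point.
Put $\Omega^h=\frac{i}{2\pi}R^h$. The Chern form $c_k(E,h)$ is the sum of
the principal $k\times k$ minors of $\Omega^h$. More generally, a partition
$\lambda$ with at most $r$ parts gives a Schur form $s_\lambda(E,h)$, obtained
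by evaluating the character of $GL_r$ with highest weight $\lambda$ on
$\Omega^h$. With this indexing, $c_k=s_{(1^k)}$.

A real $(k,k)$-form is weakly positive (weakly nonnegative) if it restricts
to a positive (nonnegative) volume form on each $k$-dimensional complex
subspace of each tangent space. It is Hermitian positive if it is pointwise a
sum of forms $i^{k^2}\xi\wedge\bar\xi$ with $\xi$ of type $(k,0)$. Hermitian
positive forms are weakly nonnegative, and the converse holds for
$k\in\{1,n-1,n\}$; see \cite[Section~1.1]{Fagioli}. Griffiths
\cite{Griffiths} conjectured that the Schur forms of a Griffiths-positive
metric are Hermitian positive. The weak version of the conjecture, studied in
\cite{Finski,Wan2026}, asks for weak positivity. Both are pointwise
counterparts of the numerical positivity of Schur classes of ample bundles,
proved by Fulton and Lazarsfeld \cite{FL}.

Du \cite{Du} recently disproved both versions by showing that the top Chern
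form can be negative in every rank $r\geq9$. He left open the smallest rank
in which this happens. Our main theorem lowers the bound to five.

\begin{theorem}\label{thm:main}
For each $r\geq5$ there is a smooth Griffiths-positive metric on
$\mathcal O_{\PP^r}(1)^{\oplus r}$ whose top Chern form is negative at every
point of a nonempty open set.

More generally, if $5\leq k\leq\min\{n,r\}$, then
$E=\mathcal O_{\PP^n}(1)^{\oplus r}$ has a smooth Griffiths-positive metric
$h$ such that the restriction of $c_k(E,h)$ to a linear subspace $\PP^k$ is
negative on a nonempty open subset of $\PP^k$.
\end{theorem}

In the opposite direction, $c_1$ is clearly positive, $c_2$ is weakly
positive by Griffiths \cite{Griffiths} and Fagioli \cite{Fagioli}, and $c_3$
is weakly positive in all ranks and dimensions at least three by Wan
\cite[Theorem~0.5]{Wan2026}. The weak positivity of $c_k$ is therefore now
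decided for every $k\neq4$, and the smallest rank with a negative top Chern
form is four or five. We have not been able to decide the case $k=4$.

For the conjecture in its Hermitian form, which is the one stated in
\cite{Du}, we can determine all ranks and dimensions in which it holds.

\begin{theorem}\label{thm:hermitian}
Let $n,r\geq1$. The Schur forms of all Griffiths-positive bundles of rank $r$
on compact complex $n$-folds are Hermitian positive if and only if $r=1$ or
$n\leq3$. In fact, if $2\leq k\leq\min\{r,n-2\}$, then
$\mathcal O_{\PP^n}(1)^{\oplus r}$ has a smooth Griffiths-positive metric
whose $k$th Chern form is not Hermitian positive.
\end{theorem}

The two versions of the conjecture have different answers already in rank
two.

\begin{theorem}\label{thm:two-parts}
Let $(E,h)$ be Griffiths positive of rank $r$ on a complex $n$-fold, and let
$\lambda$ be a partition of an integer $k\leq n$ with at most $\min\{2,r\}$
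parts. Then $s_\lambda(E,h)$ is weakly positive. In particular, the weak
version of Griffiths' conjecture holds for bundles of rank two in every
dimension.
\end{theorem}

Partitions with one part give the signed Segre forms, which were treated by
Guler \cite{Guler}. The partition $(1,1)$ gives $c_2$, and the case
$\lambda=(2,1)$, $r=3$ is due to Fagioli \cite{Fagioli}. Diverio and Fagioli
\cite{DF} obtained further positive combinations of Schur forms by
integration over flag bundles.

All Schur forms are known to be positive under stronger assumptions on the
curvature. See Bott and Chern \cite{BC}, Li \cite{Li} and Finski
\cite{Finski} for dual Nakano and Nakano positivity, and Wan \cite{Wan2024}
for strongly decomposable positivity. Proposition~\ref{prop:sos} below shows
that every sum of a Nakano semipositive and a dual Nakano semipositive tensor
has weakly nonnegative Chern forms. The curvature in Theorem~\ref{thm:main}
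must therefore lie outside this class.

\subsection{Reformulation and strategy}

At one point and in an orthonormal frame, a curvature tensor is the same as a
real-valued biquadratic form
\begin{equation}\label{eq:W}
 W(u,v)=\sum_{j,l,a,b}w_{jlab}\,u_j\bar u_l\,v_a\bar v_b
 \qquad(u\in\C^n,\ v\in\C^r).
\end{equation}
Write $M_n$ for the complex $n\times n$ matrices and $E_{jl}$ for the matrix
units. The form $W$ determines a linear map $\Phi_W:M_n\to M_r$ and a matrix
of $(1,1)$-forms by
\[
 v^*\Phi_W(uu^*)v=W(u,v),\qquad
 \Omega_W\coloneqq i\sum_{j,l}\Phi_W(E_{jl})\,dz_j\wedge d\bar z_l .
\]
Griffiths positivity of $\Omega_W$ means that $W$ is strictly positive, that
is, $W(u,v)>0$ whenever $u\neq0$ and $v\neq0$. For $n=r$ we define a real
number $F_n(W)$ by
\begin{equation}\label{eq:F}
 \det\Omega_W=F_n(W)\,dV_n,\qquad
 dV_n\coloneqq\bigwedge_{j=1}^n(i\,dz_j\wedge d\bar z_j).
\end{equation}
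This is the number $\det(\partial_Z)\det\Phi_W(Z)$ of \cite{Du}. Up to a
positive factor, it is Finski's double mixed discriminant of $\Phi_W$
\cite{Finski}. The main task is to find $W\geq0$ with $F_5(W)<0$.

Du's example enlarges the six-dimensional positive map of Breuer
\cite{Breuer} and Hall \cite{Hall} by a diagonal block of size three. We take
from his paper the idea of starting from a Breuer--Hall map, the use of
Gaussian moments, and the passage from a curvature tensor to a metric on
projective space. Our starting point is the four-dimensional member of the
same family, which goes back to Robertson \cite{Robertson}. We add a single
coordinate and two squares, each of which involves all five coordinates.

To evaluate $F_5$ we write it as the top coefficient of an exponential in an
exterior algebra. Each of the two squares is then accounted for by one scalar
Gaussian variable. What remains is a $2\times2$ determinant and a $3\times3$
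determinant, and the whole calculation can be done by hand.

\subsection{The rank-five example}

For $u,v\in\C^5$, put
\begin{align*}
 A_1&=|u_1|^2+|u_2|^2,& A_2&=|u_3|^2+|u_4|^2,\\
 B_1&=|v_1|^2+|v_2|^2,& B_2&=|v_3|^2+|v_4|^2,\\
 P_1&=u_1v_2-u_2v_1,& P_2&=u_3v_4-u_4v_3,\\
 Q_1&=u_1\bar v_1+u_2\bar v_2,& Q_2&=u_3\bar v_3+u_4\bar v_4.
\end{align*}
Up to a change of coordinates, the form of Robertson's map is
\begin{equation}\label{eq:H}
 H\coloneqq A_1B_2+A_2B_1
 +2\operatorname{Re}\bigl(P_1\overline{P_2}+Q_1\overline{Q_2}\bigr).
\end{equation}
For $t>0$, let
\[
 P_0=u_3v_5-u_5v_3,\qquad
 Q_0=t^{-1}u_3\bar v_3+u_4\bar v_4+u_4\bar v_5+u_5\bar v_4,
\]
and define
\begin{equation}\label{eq:Wt}
 W_t\coloneqq H+|P_1+P_0|^2+t\,|Q_1+Q_0|^2 .
\end{equation}
We shall prove that $W_t\geq0$ and that
\[
 F_5(W_t)=16t^2(21t-1).
\]
This number is the expectation of a square plus the expectation of a cubic
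remainder. The coefficients of $Q_0$ are chosen so that the two contributions
cancel to first order in $t$. The second-order term is negative.

Section~\ref{sec:forms} carries out this calculation.
Section~\ref{sec:compact} turns $W_t$ into metrics on projective space and
proves Theorem~\ref{thm:main}. Section~\ref{sec:schur} contains the proofs of
Theorems~\ref{thm:hermitian} and~\ref{thm:two-parts}.

\section{Biquadratic forms and top Chern forms}\label{sec:forms}

In this section we construct the curvature tensor at a single point. We use
the standard Berezin calculus, for which \cite{CSS} is a reference, and we
prove the few identities that are needed.

Consider the complex exterior algebra on $4n$ independent generators
$\psi_j,\bar\psi_j,\chi_j,\bar\chi_j$, $1\leq j\leq n$. Its even elements
commute with all elements. For an element $\omega$, let $\int\omega$ be the
coefficient of $\prod_j\psi_j\bar\psi_j\chi_j\bar\chi_j$ in $\omega$. To an
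expression \eqref{eq:W}, real-valued or not, we associate
\[
 \widehat W\coloneqq\sum w_{jlab}\,\psi_j\bar\psi_l\,\chi_a\bar\chi_b .
\]
For a bilinear form $P=\sum p_{ja}u_jv_a$ and a sesquilinear form
$Q=\sum q_{ja}u_j\bar v_a$, put
\begin{equation}\label{eq:hats}
\begin{aligned}
 \hat P&=\sum p_{ja}\,\psi_j\chi_a,&\qquad
 \check P&=\sum\bar p_{ja}\,\bar\chi_a\bar\psi_j,\\
 \hat Q&=\sum q_{ja}\,\psi_j\bar\chi_a,&
 \check Q&=\sum\bar q_{ja}\,\bar\psi_j\chi_a .
\end{aligned}
\end{equation}
By a complex Gaussian variable of variance $t$ we mean one with density
$(\pi t)^{-1}e^{-|z|^2/t}$.

\begin{lemma}\label{lem:exterior}
The following statements hold.
\begin{enumerate}
\item[(i)] $F_n(W)=\int\exp\widehat W$ for every real-valued biquadratic form
on $\C^n\times\C^n$.
\item[(ii)] If $R$ and $R'$ are both bilinear or both sesquilinear, then the
element associated with $R\,\overline{R'}$ is $\hat R\check R'$.
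\item[(iii)] If $\omega,\omega'$ are even elements without constant term and
$Y$ is a complex Gaussian variable of variance $t$, then
$\exp(t\omega\omega')=\E\exp(Y\omega+\bar Y\omega')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\omega_{ab}=\sum_{j,l}w_{jlab}\psi_j\bar\psi_l$. The component of
$\exp\widehat W$ of top degree is
\[
 \frac1{n!}\Bigl(\sum_{a,b}\omega_{ab}\chi_a\bar\chi_b\Bigr)^n
 =\sum_{\sigma\in S_n}\prod_a\omega_{a\sigma(a)}\chi_a\bar\chi_{\sigma(a)}
 =\det(\omega_{ab})\prod_a\chi_a\bar\chi_a .
\]
The substitution $\psi_j\mapsto i\,dz_j$, $\bar\psi_l\mapsto d\bar z_l$ takes
$(\omega_{ab})$ to the transpose of $\Omega_W$, and $\prod_j\psi_j\bar\psi_j$
to $dV_n$. Now compare with \eqref{eq:F}.

(ii) Moving one generator past two others does not change the sign, so
\[
 \psi_j\bar\psi_l\chi_a\bar\chi_b
 =(\psi_j\chi_a)(\bar\chi_b\bar\psi_l)
 =(\psi_j\bar\chi_b)(\bar\psi_l\chi_a).
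\]

(iii) Both exponentials are finite sums. Expand them and use
$\E[Y^j\bar Y^l]=\delta_{jl}\,j!\,t^j$.
\end{proof}

Part (iii) is the Hubbard--Stratonovich identity. It produces exponentials of
quadratic elements, which we evaluate with the next lemma.

\begin{lemma}\label{lem:minors}
Let $\xi_j,\xi_j',\eta_j,\eta_j'$, $1\leq j\leq m$, be independent generators
of an exterior algebra, let $N\in M_m$, and let $\alpha_j,\beta_j$ be
scalars. The coefficient of $\prod_j\xi_j\xi_j'\eta_j\eta_j'$ in
\begin{equation}\label{eq:quadratic}
 \exp\Bigl(\sum_j(\alpha_j\xi_j\xi_j'+\beta_j\eta_j\eta_j')
 +\sum_{j,l}\bigl(N_{jl}\,\xi_j\eta_l
 +\overline{N_{jl}}\,\eta_l'\xi_j'\bigr)\Bigr)
\end{equation}
is
\[
 \sum_{|I|=|J|}|\det N_{IJ}|^2\prod_{j\notin I}\alpha_j
 \prod_{l\notin J}\beta_l .
\]
Here $I,J\subset\{1,\dots,m\}$, and the empty minor equals one.
\end{lemma}

\begin{proof}
Write $I=\{j_1<\dots<j_d\}$ and $J=\{l_1<\dots<l_d\}$. Then
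\begin{align*}
 \exp\Bigl(\sum N_{jl}\xi_j\eta_l\Bigr)
 &=\sum_{|I|=|J|}\det N_{IJ}\prod_{s}\xi_{j_s}\eta_{l_s},\\
 \exp\Bigl(\sum\overline{N_{jl}}\,\eta_l'\xi_j'\Bigr)
 &=\sum_{|I|=|J|}\overline{\det N_{IJ}}\prod_{s}\eta'_{l_s}\xi'_{j_s}.
\end{align*}
The third factor of \eqref{eq:quadratic} is
$\prod_j(1+\alpha_j\xi_j\xi_j')(1+\beta_j\eta_j\eta_j')$. It supplies each
generator together with its primed partner. A term of top degree must
therefore use the same pair $(I,J)$ in the two sums. The identity
$\xi_j\eta_l\eta_l'\xi_j'=\xi_j\xi_j'\eta_l\eta_l'$ shows that it occurs with
the sign $+$.
\end{proof}

As a first application, sums of squares cannot give a counterexample. This
explains the presence of $H$ in \eqref{eq:Wt}, but is not needed for the
proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:sos}
Let $W=\sum_\nu|P^\nu|^2+\sum_\nu|Q^\nu|^2$ on $\C^n\times\C^r$, with
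$P^\nu$ bilinear and $Q^\nu$ sesquilinear. Then every principal minor of
$\Omega_W$ is weakly nonnegative.
\end{proposition}

\begin{proof}
The hypothesis is preserved by restriction of $u$ and $v$ to subspaces, so it
suffices to show that $F_n(W)\geq0$ when $n=r$. Let $P=\sum X_\nu P^\nu$ and
$Q=\sum Y_\nu Q^\nu$, where the $X_\nu,Y_\nu$ are independent complex
Gaussian variables of variance one, and let $p,q$ be the coefficient matrices
of $P,Q$. By Lemma~\ref{lem:exterior},
\[
 F_n(W)=\E\int\exp(\hat P+\check P+\hat Q+\check Q).
\]
The exponent is bilinear in $(\psi,-\bar\psi)$ and $(\chi,\bar\chi)$, with
matrix $M=\begin{psmallmatrix}p&q\\-\bar q&\bar p\end{psmallmatrix}$. The
integral is thus $\det M$ up to a sign depending only on $n$.
Lemma~\ref{lem:minors}, applied with $q=0$, shows that the sign is $+$.
Finally, $M$ is the complex form of a quaternionic matrix. Its determinant is
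real, and it is nonnegative because $GL_n(\mathbb H)$ is connected.
\end{proof}

We turn to the forms $W_t$ of \eqref{eq:Wt}.

\begin{proposition}\label{prop:nonnegative}
For all $t>0$ and $u,v\in\C^5$, one has $W_t(u,v)\geq0$.
\end{proposition}

\begin{proof}
Lagrange's identity gives $|P_j|^2+|Q_j|^2=A_jB_j$ for $j=1,2$. By the
Cauchy--Schwarz inequality,
\[
 2\bigl|P_1\overline{P_2}+Q_1\overline{Q_2}\bigr|
 \leq2\sqrt{A_1B_1A_2B_2}\leq A_1B_2+A_2B_1 .
\]
Hence $W_t\geq H\geq0$.
\end{proof}

\begin{theorem}\label{thm:value}
For all $t>0$,
\[
 F_5(W_t)=16t^2(21t-1).
\]
In particular, $F_5(W_t)<0$ for $0<t<1/21$.
\end{theorem}

\begin{proof}
\emph{Step 1: separating the indices $1,2$ from $3,4,5$.}
Let $X,Y$ be independent complex Gaussian variables of variances $1$ and $t$,
and put
\[
 x=|X|^2,\qquad y=|Y|^2 .
\]
Write $\hat A_1=\psi_1\bar\psi_1+\psi_2\bar\psi_2$ and
$\hat B_1=\chi_1\bar\chi_1+\chi_2\bar\chi_2$, and define $\hat A_2,\hat B_2$
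in the same way with the indices $3,4$. For
$\zeta=(\alpha,\beta,\gamma,\delta)\in\mathbb R^2\times\C^2$, let
\begin{align*}
 S_j(\zeta)&=\alpha\hat A_j+\beta\hat B_j+\gamma\hat P_j+\bar\gamma\check P_j
 +\delta\hat Q_j+\bar\delta\check Q_j\qquad(j=1,2),\\
 S_0&=X\hat P_0+\bar X\check P_0+Y\hat Q_0+\bar Y\check Q_0 .
\end{align*}
Applying Lemma~\ref{lem:exterior} to the two squares in \eqref{eq:Wt}, we get
\[
 F_5(W_t)=\E\int e^{\widehat H}\,e^{S_1(\zeta_0)+S_0},\qquad
 \zeta_0\coloneqq(0,0,X,Y),
\]
where
\[
 \widehat H=\hat A_1\hat B_2+\hat B_1\hat A_2
 +\hat P_1\check P_2+\check P_1\hat P_2
 +\hat Q_1\check Q_2+\check Q_1\hat Q_2 .
\]
Let $\zeta'=(\alpha',\beta',\gamma',\delta')$ be a second set of variables.
On $e^{S_1(\zeta)+S_2(\zeta')+S_0}$, multiplication by $\widehat H$ agrees
with the differential operator
\[
 \mathcal D=\partial_\alpha\partial_{\beta'}+\partial_\beta\partial_{\alpha'}
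 +\partial_\gamma\partial_{\bar\gamma'}+\partial_{\bar\gamma}\partial_{\gamma'}
 +\partial_\delta\partial_{\bar\delta'}+\partial_{\bar\delta}\partial_{\delta'} .
\]
Here and below, $X$ and $Y$ are constants for the purpose of differentiation.
The element $S_1$ involves only generators with indices $1,2$, whereas $S_2$
and $S_0$ involve only those with indices $3,4,5$. Let $f_1(\zeta)$ and
$f_2(\zeta')$ be the top coefficients of $e^{S_1(\zeta)}$ and
$e^{S_2(\zeta')+S_0}$ in the corresponding two subalgebras. Then
\begin{equation}\label{eq:split}
 F_5(W_t)=\E\Bigl[e^{\mathcal D}\bigl(f_1(\zeta)f_2(\zeta')\bigr)
 \Big|_{\zeta=\zeta_0,\ \zeta'=0}\Bigr].
\end{equation}

\emph{Step 2: the polynomial $f_1$.}
By \eqref{eq:hats},
\begin{align*}
 S_1(\zeta)={}&\alpha\hat A_1+\beta\hat B_1
 +\gamma(\psi_1\chi_2-\psi_2\chi_1)
 +\bar\gamma(\bar\chi_2\bar\psi_1-\bar\chi_1\bar\psi_2)\\
 &+\delta(\psi_1\bar\chi_1+\psi_2\bar\chi_2)
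 +\bar\delta(\bar\psi_1\chi_1+\bar\psi_2\chi_2).
\end{align*}
Rename the generators as
\[
 \xi=(\psi_1,\bar\psi_2),\quad \xi'=(\bar\psi_1,-\psi_2),\quad
 \eta=(\chi_2,\bar\chi_1),\quad \eta'=(\bar\chi_2,-\chi_1).
\]
The products $\xi_j\xi_j'$ are $\psi_1\bar\psi_1,\psi_2\bar\psi_2$, and the
products $\eta_j\eta_j'$ are $\chi_2\bar\chi_2,\chi_1\bar\chi_1$. The top
monomial is therefore unchanged. Moreover, $S_1(\zeta)$ is the exponent in
\eqref{eq:quadratic}, with $\alpha_j=\alpha$, $\beta_j=\beta$ and
$N=\begin{psmallmatrix}\gamma&\delta\\ \bar\delta&\bar\gamma\end{psmallmatrix}$.
Lemma~\ref{lem:minors} gives
\begin{equation}\label{eq:f1}
 f_1=\Delta^2+2\alpha\beta(|\gamma|^2+|\delta|^2)+\alpha^2\beta^2,\qquad
 \Delta\coloneqq|\gamma|^2-|\delta|^2 .
\end{equation}

\emph{Step 3: the polynomial $f_2$.}
Written out,
\begin{align*}
 S_0={}&X(\psi_3\chi_5-\psi_5\chi_3)
 +\bar X(\bar\chi_5\bar\psi_3-\bar\chi_3\bar\psi_5)\\
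 &+Y(t^{-1}\psi_3\bar\chi_3+\psi_4\bar\chi_4+\psi_4\bar\chi_5+\psi_5\bar\chi_4)\\
 &+\bar Y(t^{-1}\bar\psi_3\chi_3+\bar\psi_4\chi_4+\bar\psi_4\chi_5+\bar\psi_5\chi_4).
\end{align*}
This time we take
\begin{align*}
 \xi&=(\psi_3,\bar\psi_4,\bar\psi_5),&\xi'&=(\bar\psi_3,-\psi_4,-\psi_5),\\
 \eta&=(\chi_4,\bar\chi_3,\chi_5),&\eta'&=(\bar\chi_4,-\chi_3,\bar\chi_5),
\end{align*}
which again preserves the top monomial. Then $S_2(\zeta')+S_0$ is the
exponent in \eqref{eq:quadratic}, with $(\alpha_j)=(\alpha',\alpha',0)$,
$(\beta_j)=(\beta',\beta',0)$ and
\[
 N=\begin{pmatrix}
 \gamma'&\delta'+Y/t&X\\
 \bar\delta'+\bar Y&\bar\gamma'&\bar Y\\
 \bar Y&\bar X&0
 \end{pmatrix}.
\]
Since $\alpha_3=\beta_3=0$, only minors containing the third row and the
third column contribute in Lemma~\ref{lem:minors}. The one of size one
vanishes. The four of size two are $-N_{j3}N_{3l}$ with $j,l\in\{1,2\}$, and
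their squared moduli add up to $(x+y)^2$. Finally, $\det N=s+L$, where
\[
 s=\bar Y\Bigl(x+\frac yt\Bigr),\qquad
 L=-\bar X\bar Y\gamma'-X\bar Y\bar\gamma'+\bar Y^2\delta'+x\,\bar\delta' .
\]
Thus
\begin{equation}\label{eq:f2}
 f_2=|s+L|^2+(x+y)^2\alpha'\beta' .
\end{equation}

\emph{Step 4: pairing the two polynomials.}
By Taylor's formula, $e^{\mathcal D}(f_1f_2)|_{\zeta'=0}$ is obtained by
making the substitution
\[
 (\alpha',\beta',\gamma',\bar\gamma',\delta',\bar\delta')\longmapsto
 (\partial_\beta,\partial_\alpha,\partial_{\bar\gamma},\partial_\gamma,
 \partial_{\bar\delta},\partial_\delta)
\]
in $f_2$ and applying the resulting operator to $f_1$. Under this
substitution $L$ becomes the constant-coefficient operator
\[
 \mathcal L=-\bar X\bar Y\partial_{\bar\gamma}-X\bar Y\partial_\gamma
 +\bar Y^2\partial_{\bar\delta}+x\,\partial_\delta ,
\]
and $\bar L$ becomes its complex conjugate $\bar{\mathcal L}$. We have
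$\mathcal L\Delta=-\bar X\bar Y\gamma-X\bar Y\bar\gamma-\bar Y^2\delta-x\bar\delta$.
At $\zeta=\zeta_0$, therefore,
\[
 \Delta=x-y,\qquad \mathcal L\Delta=-\bar Y(3x+y),\qquad
 \bar{\mathcal L}\mathcal L\Delta=2xy-y^2-x^2=-(x-y)^2 .
\]
As $\Delta$ is real, the product rule gives
\[
 (\bar s+\bar{\mathcal L})(s+\mathcal L)\Delta^2
 =|s\Delta+2\mathcal L\Delta|^2-2|\mathcal L\Delta|^2
 +2\Delta\,\bar{\mathcal L}\mathcal L\Delta .
\]
This is the whole contribution of the first term of \eqref{eq:f2}, because
$\alpha=\beta=0$ at $\zeta_0$. The second term of \eqref{eq:f2} contributes
$(x+y)^2\,\partial_\alpha\partial_\beta f_1(\zeta_0)=2(x+y)^3$. Since
\[
 -2y(3x+y)^2-2(x-y)^3+2(x+y)^3=-6x^2y-12xy^2+2y^3,
\]
equation \eqref{eq:split} becomes
\begin{equation}\label{eq:moments}
 F_5(W_t)=\E\Bigl[y\Bigl((x-y)\Bigl(x+\frac yt\Bigr)-6x-2y\Bigr)^2\Bigr]
 +\E\bigl[-6x^2y-12xy^2+2y^3\bigr].
\end{equation}

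\emph{Step 5: the moments.}
Write $y=tw$ and $\rho=x+w$. The variables $x,w$ are independent and
exponentially distributed with mean one, so $\E[x^jw^l]=j!\,l!$. The second
expectation in \eqref{eq:moments} is therefore
\begin{equation}\label{eq:remainder}
 -12t-24t^2+12t^3 .
\end{equation}
The first one is $t\,\E\bigl[w\,(x(\rho-6)-tw(\rho+2))^2\bigr]$. For $j+l=3$
we have
\[
 \E[x^jw^l\rho]=5\,j!\,l!,\qquad \E[x^jw^l\rho^2]=30\,j!\,l!,
\]
and hence
\begin{align*}
 \E[x^2w(\rho-6)^2]&=2\,(30-60+36)=12,\\
 \E[xw^2(\rho-6)(\rho+2)]&=2\,(30-20-12)=-4,\\
 \E[w^3(\rho+2)^2]&=6\,(30+20+4)=324 .
\end{align*}
The first expectation thus equals $12t+8t^2+324t^3$. Adding
\eqref{eq:remainder} gives $F_5(W_t)=-16t^2+336t^3$.
\end{proof}

\section{Counterexamples on projective space}\label{sec:compact}

The passage from a tensor to a global metric is due to Du
\cite[Proposition~3.2]{Du}. We recall his argument for completeness.

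\begin{proposition}[Du]\label{prop:realization}
Let $W$ be a strictly positive biquadratic form on $\C^n\times\C^r$. There is
a smooth Griffiths-positive metric $h$ on $\mathcal O_{\PP^n}(1)^{\oplus r}$
such that $\Omega^h=\Omega_W$ at the origin of the standard affine chart, in
the standard frame.
\end{proposition}

\begin{proof}
In the standard frame, the Fubini--Study direct sum metric is
$h_0=(1+\|z\|^2)^{-1}I_r$. Put $h_1=I_r-2\pi\Phi_W(zz^*)$. Since $W$ is
strictly positive, there are $c,\rho>0$ such that
\[
 h_j\geq cI_r,\qquad -\partial_u\bar\partial_uh_j\geq c\|u\|^2I_r
 \qquad(j=0,1,\ \|z\|\leq\rho,\ u\in\C^n).
\]
The difference $h_1-h_0$ is $O(\|z\|^2)$, and its first derivatives are
$O(\|z\|)$. Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on
$(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $T\geq1$, the function
$\kappa(z)=\theta(T^{-1}\log(\|z\|/\rho))$ equals $1$ near the origin and has
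compact support in $\{\|z\|<\rho\}$. Its derivatives of order $m=1,2$ are
bounded by $CT^{-1}\|z\|^{-m}$, with $C$ independent of $T$. Consequently
$h=h_0+\kappa(h_1-h_0)$ is positive definite, and
\[
 -\partial_u\bar\partial_uh\geq(c-C'/T)\|u\|^2I_r\qquad(\|z\|\leq\rho),
\]
with $C'$ independent of $T$. Choose $T>C'/c$. The formula
\[
 hR^h(u,\bar u)=-\partial_u\bar\partial_uh+(\partial_uh)^*h^{-1}\partial_uh
\]
shows that $h$ is Griffiths positive on the ball. Outside the support of
$\kappa$ it is the Fubini--Study metric, so it extends to a
Griffiths-positive metric over $\PP^n$. Near the origin $h=h_1$, and the same
formula gives $\Omega^h|_0=\Omega_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $5\leq k\leq\min\{n,r\}$. Regard $W_{1/42}$ as a form on $\C^n\times\C^r$
depending on the first five coordinates of each factor, and put
\[
 W^\varepsilon=W_{1/42}+\sum_{j=6}^k|u_jv_j|^2+\varepsilon\|u\|^2\|v\|^2 .
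\]
By Proposition~\ref{prop:nonnegative}, $W^\varepsilon$ is strictly positive
for $\varepsilon>0$. The matrix $\Omega_{W^0}$ is block diagonal. Its blocks
are $\Omega_{W_{1/42}}$, the forms $i\,dz_j\wedge d\bar z_j$ for
$6\leq j\leq k$, and a zero block of size $r-k$. By Theorem~\ref{thm:value},
the sum of its principal $k\times k$ minors is
\[
 F_5(W_{1/42})\,dV_k=-\frac2{441}\,dV_k .
\]
For small $\varepsilon>0$, the corresponding sum for $\Omega_{W^\varepsilon}$
still restricts to a negative volume form on $\C^k\times\{0\}$. Let $h$ be
the metric given by Proposition~\ref{prop:realization} for such an
$\varepsilon$, and let $\PP^k$ be the closure of $\C^k\times\{0\}$. Then
$c_k(E,h)|_{\PP^k}$ is negative at the origin, and hence near it. The first
assertion of the theorem is the case $k=n=r$.
\end{proof}

\section{Weak and Hermitian positivity of Schur forms}\label{sec:schur}

The proof of Theorem~\ref{thm:two-parts} reduces to powers of $c_2$ in rank
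two. For these we use the following theorem of Darroch \cite{Darroch}.
Suppose that $0<p_j<1$, that $b=\sum_jp_j$ is an integer, and that
\begin{equation}\label{eq:bernoulli}
 \prod_{j=1}^n(p_jz+1-p_j)=\sum_{l=0}^n m_lz^l .
\end{equation}
Then $m_b>m_l$ for all $l\neq b$. In probabilistic terms, if the mean of a
sum of independent Bernoulli variables is an integer, then it is the unique
mode. Darroch's theorem is mentioned in \cite{Du} as one of the motivations
for that paper. The normalization in the next proof is a one-sided form of
the operator scaling used by Wan \cite{Wan2026}.

\begin{proposition}\label{prop:powers}
Let $b\geq1$, and let $W$ be a strictly positive biquadratic form on
$\C^{2b}\times\C^2$. Then $(\det\Omega_W)^b$ is a positive volume form.
\end{proposition}

\begin{proof}
Put $n=2b$ and $\Omega=\Omega_W$. For $Z\in M_2$, let $\Psi(Z)\in M_n$ be the
coefficient matrix of the $(1,1)$-form $\tr(Z\Omega)$ in the basis
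$i\,dz_j\wedge d\bar z_l$, and let $f(Z)=\det\Psi(Z)$. Then
$(\tr Z\Omega)^n=n!\,f(Z)\,dV_n$. The matrix $\Psi(Z)$ is positive definite
for every nonzero $Z\geq0$.

The polynomial $Z\mapsto\int_{SU(2)}(\tr UZ)^n\,dU$ is homogeneous of degree
$2b$. It is invariant under left multiplication by $SU(2)$, hence by
$SL_2(\C)$. It therefore equals $C_b(\det Z)^b$, where
$C_b=\int_{SU(2)}(\tr U)^{2b}\,dU>0$. The entries of $\Omega$ commute, so we
may substitute $Z=\Omega$ and obtain
\begin{equation}\label{eq:su2}
 C_b(\det\Omega)^b=n!\Bigl(\int_{SU(2)}f(U)\,dU\Bigr)dV_n .
\end{equation}

By compactness, there is $c>0$ with $f(Z)\geq c(\tr Z)^n$ for all $Z\geq0$.
Hence $f$ attains a minimum on $\{Z>0:\det Z=1\}$. Replacing $\Omega$ by
$G^*\Omega G$, with $G\in SL_2(\C)$, preserves the hypothesis and
$\det\Omega$, and it replaces $f(Z)$ by $f(GZG^*)$. We may thus assume that
the minimum is attained at $I_2$.

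Let $\Pi$ be an orthogonal projection of rank one, and let $\Pi'=I_2-\Pi$.
The eigenvalues $p_j$ of $\Psi(I_2)^{-1}\Psi(\Pi)$ lie in $(0,1)$, and
$f(z\Pi+\Pi')/f(I_2)$ is the polynomial \eqref{eq:bernoulli}. On $z>0$, the
function
\[
 z^{-b}f(z\Pi+\Pi')=f(z^{1/2}\Pi+z^{-1/2}\Pi')
\]
is minimal at $z=1$. Differentiating at this point gives $\sum_jp_j=b$.

Haar measure on $SU(2)$ is the law of $U=e^{i\theta}\Pi+e^{-i\theta}\Pi'$,
where $\Pi$ is uniformly distributed and $\theta\in[0,2\pi]$ is independent
of $\Pi$, with density $(1-\cos2\theta)/(2\pi)$. For fixed $\Pi$ we have
$f(U)=f(I_2)\sum_lm_le^{2i(l-b)\theta}$, whose average over $\theta$ is
\[
 f(I_2)\bigl(m_b-\tfrac12m_{b-1}-\tfrac12m_{b+1}\bigr).
\]
This is positive by Darroch's theorem, and \eqref{eq:su2} completes the
proof.
\end{proof}

The following average over unitary frames is a pointwise analogue of the
flag-bundle arguments in \cite{Guler,DF,Fagioli}.

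\begin{proof}[Proof of Theorem~\ref{thm:two-parts}]
The case $r=1$ is clear, so assume that $r\geq2$ and write $\lambda=(a,b)$
with $a\geq b\geq0$. In the irreducible representation of $U(r)$ with highest
weight $\lambda$, the diagonal matrix coefficient of a unit highest weight
vector is
\[
 D_\lambda(Z)=Z_{11}^{a-b}(Z_{11}Z_{22}-Z_{12}Z_{21})^b .
\]
If $d_\lambda$ is the dimension of the representation, Schur's lemma gives
the polynomial identity
\[
 s_\lambda(Z)=d_\lambda\int_{U(r)}D_\lambda(U^*ZU)\,dU .
\]
We apply it to the matrix $\Omega$ of $\Omega^h$ in an orthonormal frame,
restricted to a subspace of dimension $a+b$ of a tangent space. Fix $U$, and
let $\Omega'$ be the upper left $2\times2$ block of $U^*\Omega U$. It comes
from a strictly positive biquadratic form. Choose coordinates on the subspace
in which $\Omega'_{11}=\sum_ji\,dz_j\wedge d\bar z_j$. The coefficient of
$dV_{a+b}$ in
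\[
 D_\lambda(U^*\Omega U)=(\Omega'_{11})^{a-b}\wedge(\det\Omega')^b
\]
is $(a-b)!$ times the sum of the coefficients of the restrictions of
$(\det\Omega')^b$ to the coordinate subspaces of dimension $2b$. These are
positive, trivially if $b=0$ and by Proposition~\ref{prop:powers} otherwise.
Integrating over $U$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
If $r=1$, the Schur forms are powers of a positive $(1,1)$-form, and these
are Hermitian positive. Suppose that $n\leq3$. A partition of $k\leq n$
either has at most two parts or equals $(1,1,1)$. Its Schur form is weakly
positive, by Theorem~\ref{thm:two-parts} in the first case and by Wan's
theorem on $c_3$ \cite[Theorem~0.5]{Wan2026} in the second. Since
$k\in\{1,n-1,n\}$, it is Hermitian positive.

It remains to prove the last assertion, whose case $k=2$ covers all $r\geq2$
and $n\geq4$. Let
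\[
 W=|u_1\bar v_1+u_2\bar v_2|^2+|u_3v_1+u_4v_2|^2+\sum_{j=3}^k|u_{j+2}v_j|^2 ,
\]
and put $e_{jl}=i\,dz_j\wedge d\bar z_l$. The matrix $\Omega_W$ is block
diagonal, with blocks
\[
 \Omega'=\begin{pmatrix}
 e_{11}+e_{33}&e_{12}+e_{43}\\
 e_{21}+e_{34}&e_{22}+e_{44}
 \end{pmatrix},\qquad e_{55},\ \dots,\ e_{k+2,k+2},
\]
and a zero block of size $r-k$. (With $e_{34}$ and $e_{43}$ interchanged,
$\Omega'$ is the matrix used by Chen \cite{Chen} in connection with the
Hodge--Riemann relations.) The sum of the principal $k\times k$ minors of
$\Omega_W$ is $\det\Omega'\wedge e_{55}\wedge\dots\wedge e_{k+2,k+2}$, and
\[
 \det\Omega'=2e_{11}e_{22}+2e_{33}e_{44}+e_{11}e_{44}+e_{22}e_{33}
 -e_{12}e_{34}-e_{21}e_{43}.
\]
Write this sum of minors as $i^{k^2}\sum C_{IJ}\,dz_I\wedge d\bar z_J$.
Hermitian positivity means that $(C_{IJ})$ is positive semidefinite. However,
its principal submatrix indexed by $\{1,3\}\cup\{5,\dots,k+2\}$ and
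$\{2,4\}\cup\{5,\dots,k+2\}$ is
$\begin{psmallmatrix}0&-1\\-1&0\end{psmallmatrix}$. A negative eigenvalue
persists when $W$ is replaced by the strictly positive form
$W+\varepsilon\|u\|^2\|v\|^2$ with $\varepsilon>0$ small.
Proposition~\ref{prop:realization} now gives the required metric.
\end{proof}

\end{document}
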